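\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\K}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cO}{{\cal O}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Exact Theory of Competing One-, Two- and Three-Channel Kondo
Effects for Ce$^{3+}$ Impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the three-configuration model of Kim and Cox for a Ce ion in a
cubic metal, for equal hybridization widths, a wide band and arbitrary
valence. From the Bethe ansatz and conformal field theory we obtain:
(i) The ground state energy in arbitrary fields as one explicit
integral. The formula holds for every $SU(N)\otimes SU(F)$ Anderson
impurity, however its two multiplets are split.
(ii) The exact three-channel line, which is protected by a hidden
$SU(3)$ symmetry and lies where the $f^2$ weight is twice the $f^0$
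weight.
(iii) Closed expressions for the low temperature thermopower and the
Wilson ratio throughout the two-channel phase.
(iv) A sign rule: for $f^2$ weight below one half, the low temperature
thermopower is positive for one channel and negative for two or three.
The rule fails at large $f^2$ weight.
\end{abstract}
\maketitle

A local moment that is offered more screening channels than it can
absorb does not form a Fermi liquid\cite{nb}. For spin 1/2 and $M$
channels, the susceptibility saturates when $M=1$, grows as $-\ln T$
when $M=2$, and grows as $T^{-1/5}$ when $M=3$\cite{al}. Kim and
Cox\cite{kc,kclong} pointed out that a single Ce$^{3+}$ ion in a cubic
host has access to all three cases, because virtual $f^0$ states favor
$M=1$ while virtual $f^2$ states favor $M=2$. From perturbative scaling
and the non-crossing approximation (NCA) they inferred a possible $M=3$
regime between the other two. They also proposed that the sign of the
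thermopower $S(T)$ tells the fixed points apart, and applied these ideas
to La$_{1-x}$Ce$_x$Cu$_{2.2}$Si$_2$\cite{andraka,cz}.

Several related problems have since been treated exactly. At integer
valence, unequal channels were handled by the Bethe ansatz\cite{aj} and
by a correspondence with ordinary differential equations\cite{glw}.
Bazhanov, Lukyanov and Tsvelik used the latter method to solve the
one-channel Coqblin-Schrieffer model in arbitrary crystal
fields\cite{blt}. At mixed valence, Bolech and Andrei showed that the
multichannel Anderson model is integrable and derived its thermodynamic
integral equations\cite{ba}. When level splittings and charge
fluctuations are both present, however, the ground state has several
coupled Fermi points. Even for one channel such equations are solved
numerically or by expansion about limits in which they
decouple\cite{tw}. Conformal field theory gives the self-energy of the
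two-channel Anderson model, with amplitudes fitted to numerical
thermodynamics\cite{jba}. It also gives the thermopower of the
overscreened Kondo model, with the phase shift left as a free
parameter\cite{kk}.

In this paper we map the Ce model onto an integrable one and solve the
problem of coupled Fermi points in closed form, for any degeneracies,
splittings and valence. The solution gives the phase diagram and the
phase shifts. Combined with a higher conservation law, it also fixes all
three leading irrelevant couplings of the $M=2$ phase, and so decides
the sign of $S(T)$. We rely on the string form of the Bethe equations in
Ref.~\cite{ba} and on the conformal description of the fixed points in
Refs.~\cite{al,jba}; each input is stated where it is used.

The model contains an $f^0$ singlet at energy 0, a magnetic
$f^1\,\Gamma_7$ doublet at $\epsilon_1$ with index $\sigma=\pm1/2$, and
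a quadrupolar $f^2\,\Gamma_3$ doublet at $\epsilon_2$ with index
$a=\pm$. These mix with $\Gamma_7$ and $\Gamma_8$ partial waves
$c_{\epsilon\sigma}$ and $c_{\epsilon a\sigma}$ through\cite{kc}
\be
H_{hyb}=V_{01}\sum_{\epsilon\sigma}c^\dagger_{\epsilon\sigma}
|f^0\rangle\langle f^1\sigma|
+V_{12}\sum_{\epsilon a\sigma}(-1)^{\sigma+1/2}
c^\dagger_{\epsilon a\sigma}|f^1\bar\sigma\rangle\langle f^2a|+h.c.
\ee
We take $V_{01}=V_{12}=V$, as in all eight parameter sets of
Ref.~\cite{kc}, and write $\Gamma=\pi N(0)V^2$. Now conjugate the
$\Gamma_8$ electrons alone:
$\psi^\dagger_{\epsilon0\sigma}=c^\dagger_{\epsilon\sigma}$ and
$\psi^\dagger_{\epsilon a\bar\sigma}=-(-1)^{\sigma+1/2}c_{-\epsilon,a\sigma}$.
The kinetic energy keeps its form for any even density of states, and
the three states $|a\rangle=|f^0\rangle,|f^2\pm\rangle$ now enter
$H_{hyb}$ in the same way. Hence the model has an exact $SU(3)$ flavor
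symmetry at $\epsilon_2=0$. For a wide band it is the case $N=2$, $F=3$
of
\be
H=H_{band}+\sum_{\sigma=1}^NA_\sigma|\sigma\rangle\langle\sigma|
+\sum_{a=1}^FB_a|a\rangle\langle a|
+V\sum_{a\sigma}\left[\psi^\dagger_{a\sigma}(0)|a\rangle\langle\sigma|
+h.c.\right].\label{ham}
\ee
We number the levels so that $A_1\le\dots\le A_N$ and
$B_1\le\dots\le B_F$, and use units with $\Gamma/\pi=k_B=1$.

Our central result is that the impurity ground state energy of
Eq.~(\ref{ham}) is
\be
E_0={\rm const}-\int_0^\pi\frac{d\theta}{\pi}\,y(\theta),\label{main}
\ee
where $x(\theta)$ and $y(\theta)>-B_1$ are the unique real solutions of
\be
\theta+\sum_\sigma\arg(x+i\theta+A_\sigma)=\pi,\qquad
e^{y}\prod_a\frac{y+B_a}{D}
=e^{x}\prod_\sigma\frac{|x+i\theta+A_\sigma|}{D}.\label{curve}
\ee
Here $D$ is an effective bandwidth. The integral diverges
logarithmically at $\theta=\pi$ and is cut off at $y\sim D$; this
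affects only the constant, which is independent of the levels. The case
$F=1$ is the infinite-$U$ Anderson model in arbitrary magnetic and
crystal fields. We derive Eq.~(\ref{main}) in four steps.

{\it (1) Ground state equations.}
Add $\sum(A_\sigma-B_a)N_{a\sigma}$ to $H$, where $N_{a\sigma}$ counts
band fermions. Multiplying each $\psi_{a\sigma}$ by a plane wave removes
this term without changing $\psi_{a\sigma}(0)$, so impurity properties
are affected only at order $1/D$. The levels now multiply conserved
charges. The eigenstates are therefore those found in Ref.~\cite{ba}
with all levels at zero, built from the two-electron matrix
\be
\frac{(k-k'-2\pi iP^s)(k-k'+2\pi iP^f)}{(k-k')^2+4\pi^2},\label{smat}
\ee
where $P^s$ and $P^f$ exchange spin and flavor. We keep the charge-spin
strings of length $p\le N$, labelled $(p,F)$, and the flavor strings of
length $p\le N$ and rank $F-s$, labelled $(p,s)$ with $1\le s<F$. On a
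ring of length $L$ their particle and hole densities obey\cite{ba}
\be
\rho^h_{ps}+\sum_{p's'}(\K_{pp'}C_{ss'})*\rho_{p's'}
=\frac{p}{2\pi}\delta_{sF}+\frac1L\K_{p1}(k)\,\delta_{s1}.\label{dens}
\ee
The star denotes convolution, and in Fourier space
\be
\K_{ij}=\frac{e^{-\pi|i-j||\omega|}-e^{-\pi(i+j)|\omega|}}
{2\sinh\pi|\omega|}.
\ee
The matrix $C$ is the inverse of the $F\times F$ block of $\K$. It has
$-1$ next to the diagonal and $2\cosh\pi\omega$ on it, except that
$C_{FF}=e^{\pi|\omega|}$. The energy is
$B_1+L\sum\int\ve^0_{ps}\rho_{ps}$, with
\be
\ve^0_{ps}=p(B_{s+1}-B_s)\quad(s<F),\qquad
\ve^0_{pF}=p(k-B_F)+\sum_{\sigma\le p}A_\sigma .
\ee
Minimization gives dressed energies $\ve_{ps}(k)$ whose positive and
negative parts satisfy
\be
\ve^+_{ps}+\sum_{p's'}(\K_{pp'}C_{ss'})*\ve^-_{p's'}=\ve^0_{ps}.
\label{dress}
\ee
The kernel is positive definite. Thus Eq.~(\ref{dress}) describes the
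minimum of a strictly convex functional of $\ve^-\le0$, and its solution
is unique for a given cutoff. The strings left out are indeed empty. A
flavor string with $p>N$ costs
$(p-N)(B_{s+1}-B_s)+\K_{1,p-N}*\ve^+_{Ns}\ge0$, and a spin string of
rank $r$ costs $p(A_{r+1}-A_r)-\K_{1p}*\ve^-_{rF}\ge0$. The $1/L$ term
of Eq.~(\ref{dens}) gives $E_0=E(0)$, where
\be
E(k)=B_1+\sum_p(\K_{1p}*\ve^-_{p1})(k).\label{ek}
\ee

The cutoff enters as follows. At large negative $k$, Eq.~(\ref{dress})
gives $\ve^-_{ps}\simeq sk\,\delta_{pN}$. This region acts on large
positive $k$ through the tails of the kernel. Since
$\sum_{s'}\K_{pN}C_{ss'}s'=p\,\delta_{sF}[1+(F-N)\pi|\omega|]
+O(\omega^2)$, and $-\pi|\omega|$ corresponds to a tail $1/k^2$, we have
for $1\ll k\ll D$
\be
\ve_{ps}=\ve^0_{ps}+p\,\delta_{sF}(F-N)\ln(k/D)+o(1).\label{asym}
\ee
A level-independent shift that depends on the shape of the band edge has
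been absorbed in $D$ (or, if $N=F$, in the $A_\sigma$). In the wide band
limit it therefore suffices to satisfy Eq.~(\ref{asym}) and the $k$
derivative of Eq.~(\ref{dress}), which contains no cutoff.

{\it (2) A conformal map.}
To a multiplet $E_1<\dots<E_n$ assign the function
\be
w(z)=z+\sum_{j=1}^n\ln[(z+E_j)/D],\qquad {\rm Im}\,z>0 .
\ee
Degenerate levels are obtained as limits. The same function occurs as a
first integral of the zero temperature NCA equations\cite{kclong}, and
the use of integrals on such a curve is suggested by
Refs.~\cite{glw,blt}. Since ${\rm Im}\,w'<0$ on a convex domain, $w$ is
one-to-one. It sends $(-E_1,\infty)$ onto the real axis. It sends
$I_j=(-E_{j+1},-E_j)$, with $E_{n+1}=\infty$, onto the two sides of a
slit ${\rm Im}\,w=\pi j$, ${\rm Re}\,w\le u_j$. The image is thus the
upper half plane with $n$ slits, on which the inverse $z(w)$ is defined.

Let $\ell_j(u)$ be the length of the part of $I_j$ where
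${\rm Re}\,w>u$, and set
\be
\mu_j(u)=-\ell_j'(u)\ge0,\qquad
\eta_j(u)=\frac1\pi{\rm Im}\,z(u+i\pi j).
\ee
The function $\ell_j$ vanishes for $u>u_j$. The function $\eta_j$
vanishes for $u<u_j$ and then increases to $j$, because
${\rm Im}(1/w')>0$.

Consider ${\rm Im}(w-z)=\sum_j\arg(z+E_j)$ as a function of $w$. It is
bounded, vanishes on the real axis and is harmonic off the slits. By the
Cauchy-Riemann equations its normal derivative jumps by $-\mu_j$ across
slit $j$. It is therefore the potential of line charges $\mu_j$ above a
grounded real axis. The Green's function between heights $\pi i$ and
$\pi j$ has Fourier transform $\K_{ij}\sinh(\pi\omega)/\omega$, and the
potential at height $\pi i$ is $\pi(i-\eta_i)$. Convolving with
$\kappa(u)=1/[4\cosh^2(u/2)]$, whose transform is
$\pi\omega/\sinh\pi\omega$, we obtain
\be
\sum_j\K_{ij}*\mu_j=i-\kappa*\eta_i,\qquad i=1,\dots,n.\label{key}
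\ee
The normal derivative of the same potential on the real axis is
$1-z'(u)=\sum_j\K_{1j}*\mu_j$. Hence, for real $u$,
\be
z'(u)=(\kappa*\eta_1)(u).\label{zprime}
\ee

{\it (3) The dressed energies.}
Apply this construction separately to the levels $A_\sigma$ and $B_a$.
The solution of Eq.~(\ref{dress}) is
\be
\ve^+_{ps}(k)=\int d\eta^A_p(u)\,\ell^B_s(u-k),\qquad
\ve^-_{ps}(k)=-\int d\eta^B_s(v)\,\ell^A_p(v+k).\label{sol}
\ee
These functions have the required signs, and they are supported on
opposite sides of the Fermi point $k=u^A_p-u^B_s$. Using
Eq.~(\ref{key}) once for each multiplet, we find
\be
\sum_{p'}\K_{pp'}*\partial_k\ve^-_{p's}
=\iint\frac{d\eta^A_p(u)\,d\eta^B_s(v)}{1+e^{k+v-u}}
=-\sum_{s'}\K_{ss'}*\partial_k(\ve^+_{ps'}-\ve^0_{ps'}).\label{ver}
\ee
This is the derivative of Eq.~(\ref{dress}), multiplied by the
nonsingular matrix $C^{-1}$.

Equation (\ref{asym}) holds for $s<F$ because
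$\ell^B_s(-\infty)=B_{s+1}-B_s$. For $s=F$ we use
$\ell^B_F(v)=-v-B_F+F\ln(|v|/D)+o(1)$ as $v\to-\infty$, together with
\be
\int^k\eta^A_p\,du
=\frac1\pi{\rm Im}\Big[\frac{z^2}{2}+Nz-\sum_\sigma A_\sigma
\ln(z+A_\sigma)\Big]
=pk-pN\ln\frac kD+\sum_{\sigma\le p}A_\sigma+o(1).
\ee
The bracket is $\int z\,dw$, taken from the tip of slit $p$ to
$w=k+i\pi p$. Inserting these two expansions in Eq.~(\ref{sol}) gives
Eq.~(\ref{asym}), including its constant term.

{\it (4) The energy.}
Equations (\ref{ek}), (\ref{zprime}) and (\ref{ver}) give
$E'(k)=\int d\eta^A_1(u)\,z_B'(u-k)$. Thus $E(k)$ differs from
$-\int d\eta_1^A(u)\,z_B(u-k)$ by a constant. For $1\ll k\ll D$ both
expressions equal $B_1-N\ln(D/k)$ up to terms independent of the levels,
so the constant is independent of the levels too. Finally put
$z_A(u+i\pi)=x+i\theta$ and $y=z_B(u)$. Then $d\eta^A_1=d\theta/\pi$,
and Eqs.~(\ref{main}) and (\ref{curve}) follow.

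As a check, take two unsplit multiplets with $N=F=m$, and let
$\nu_m(\xi)$ be the weight of the states $|a\rangle$ when $A-B=\xi$. By
Eqs.~(\ref{zprime}) and (\ref{ver}), the transform of $\nu_m'$ is the
squared modulus of the transform of $z''$, divided by that of $\kappa$.
Up to a phase, $z''$ has transform
$i\omega\int_0^\infty e^{-i\omega z}z^{-im\omega}dz
=(i\omega)^{im\omega}(-im\omega)!$. Therefore
\be
\int d\xi\,e^{i\omega\xi}\,\nu_m'(\xi)
=e^{-m\pi|\omega|}\,\frac{m\sinh\pi\omega}{\sinh m\pi\omega}.\label{nu}
\ee
For $m=1$ this is the Lorentzian of half-width $\Gamma$ required for a
non-interacting level. We shall need the case $m=2$ below.

We now return to Ce. With a magnetic field $h$ and a quadrupolar field
$q$, the levels are $A=\epsilon_1\mp h$ and $B=0,\epsilon_2\mp q$.
Measuring $x$ from $-\epsilon_1$, Eq.~(\ref{curve}) becomes
\be
e^yy\,[(y+\epsilon_2)^2-q^2]=\frac{\Phi}{T_3^2},\qquad
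\Phi=\frac{2x\theta e^x}{\sin\theta},\qquad
x=\sqrt{\frac{\theta^2}{\sin^2\theta}+h^2}-\theta\cot\theta,\label{ce}
\ee
with $T_3^2=e^{\epsilon_1}/D$. The configuration weights are derivatives
of $E_0$ with respect to the levels. At $h=q=0$,
\be
(n_0,n_1,n_2)=\int_0^\pi\frac{d\theta}{\pi Z}
\Big(\frac1y,\;1,\;\frac{2}{y+\epsilon_2}\Big),\qquad
Z=1+\frac1y+\frac2{y+\epsilon_2}.\label{occ}
\ee

Singularities in the fields can come only from small $\theta$, where
$\Phi\simeq\theta^2+h^2$. They are set by the multiplicity of the root
that $y$ approaches as $\Phi\to0$:\\
$M=1$, $\epsilon_2>0$: The root is simple, and $E_0$ is analytic in
$h^2$.\\
$M=3$, $\epsilon_2=0$: Here $y\simeq[(\theta^2+h^2)/T_3^2]^{1/3}$, so
$\delta E_0=-c\,|h|^{5/3}/T_3^{2/3}$ with
$c=\pi^{-1}\int_0^\infty[(1+u^2)^{1/3}-u^{2/3}]\,du$.\\
$M=2$, $\epsilon_2=-\Delta<0$: Here
$y-\Delta\simeq(\theta^2+h^2+T_2^2q^2)^{1/2}/T_2$ with
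$T_2^2=\Delta e^{\epsilon_1+\Delta}/D$, so
\be
\delta E_0=\frac{h^2+T_2^2q^2}{4\pi T_2}\,\ln(h^2+T_2^2q^2).\label{sing}
\ee
These are the field singularities of the one-, three- and two-channel
fixed points. They hold for every $\epsilon_1$, and the zero field
energy is analytic within each of the three regions. Each region is thus
a single phase, continuously connected to the exchange limit
$\epsilon_1\to-\infty$.

By Eq.~(\ref{occ}), $n_2-2n_0$ has the sign of $-\epsilon_2$. The exact
condition for $M=2$ is therefore $n_2>2n_0$, which replaces the
condition $n_2>n_0$ of Ref.~\cite{kc}. The scales $T_2$ and $T_3$ have
precisely the form of the NCA estimates given there. For
$|\epsilon_2|\ll1$, rescaling $y$ by $|\epsilon_2|$ and $\theta,h$ by
$T_3|\epsilon_2|^{3/2}$ confirms the crossover energy
$T_3|\epsilon_2|^{5/2}$.

Transport in the $M=2$ phase is governed by the leading irrelevant
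operators. At this fixed point the $\Gamma_7$ electrons are free, with a
level 1 spin current ${\bf J}^{(7)}$. The $\Gamma_8$ electrons have
level 2 spin and quadrupolar currents ${\bf J}^{(8)}$ and
${\bf J}^{(q)}$, and two unit-normalized triplet fields
$\boldsymbol\phi$ and $\boldsymbol\phi_q$ of dimension
1/2\cite{al,jba}. There are three neutral singlets of dimension 3/2:
\be
\cO=\lambda_7\,{\bf J}^{(7)}_{-1}\cdot\boldsymbol\phi
+\lambda_8\,{\bf J}^{(8)}_{-1}\cdot\boldsymbol\phi
+\lambda_q\,{\bf J}^{(q)}_{-1}\cdot\boldsymbol\phi_q .
\ee
They are orthogonal, with squared norms $3/2$, 9 and 9. For the total
spin current ${\bf J}={\bf J}^{(7)}+{\bf J}^{(8)}$, the current algebra
gives ${\bf J}_1\cO=\Lambda\boldsymbol\phi$ with
$\Lambda=\lambda_7/2+3\lambda_8$. A Zeeman splitting $2h$ therefore
generates the perturbation $2h\Lambda\phi^z$. Its second order energy,
cut off at the scale $h^2\Lambda^2$, is $4\Lambda^2h^2\ln h^2$. The
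field $q$ acts in the same way with $3\lambda_q$ in place of $\Lambda$.
Comparison with Eq.~(\ref{sing}) yields
\be
\Lambda^2=\frac1{16\pi T_2},\qquad 9\lambda_q^2=\frac{T_2}{16\pi}.
\label{amp}
\ee

One more relation is needed, and integrability supplies it. Equation
(\ref{smat}) is also the scattering matrix of fermions with the contact
Hamiltonian
$Q=-\sum_j\partial_j^2+4\pi\sum_{i<j}P^s_{ij}\delta(x_i-x_j)$. Indeed,
it equals 1 for spatially odd pairs, which have $P^s=P^f$, and it equals
$(k-k'-2\pi iP^s)/(k-k'+2\pi iP^s)$ for spatially even pairs. The
incoming and outgoing parts of a Bethe state are thus eigenfunctions of
$Q$ with the same eigenvalue $\sum k_j^2$. Scattering from the impurity
therefore conserves $Q$. (For exchange models, related conservation laws
are the affine Gaudin Hamiltonians of Ref.~\cite{glw}.)

At $h=q=0$ the Fermi momentum of flavor $a$ in step (1) is
$B_a-\epsilon_1$. Measure momenta from these values and write
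$P^s_{ij}=1/2+2{\bf s}_i\cdot{\bf s}_j$. Then
\be
Q=\sum k^2\psi^\dagger_k\psi_k+2(\Delta H_7+5H_S)+\dots
\ee
Here $H_7$ is the $\Gamma_7$ kinetic energy, and
$H_S=\frac15\int{\bf J}^2dx/2\pi$ is the level 3 Sugawara Hamiltonian,
${\bf J}/2\pi$ being the spin density. The dots stand for multiples of
the total kinetic energy, of the conserved charges and of the squared
charge current, none of which constrains $\cO$.

Expand the conservation of $Q$ in powers of the excitation energy. The
first term of $Q$ is of second order. The other terms are conserved at
the fixed point, so the only contribution of order 3/2 is their
commutator with $\int\cO\,dt$, which must vanish. In terms of Virasoro
modes, $(\Delta L^{(7)}_{-1}+5L^S_{-1})\cO$ must be a total derivative.
Using $5L^S_{-1}=2\sum_{n\ge0}{\bf J}_{-1-n}\cdot{\bf J}_n$ and
${\bf J}_0\cO=0$, we get
\be
(\Delta L^{(7)}_{-1}+5L^S_{-1})\,\cO
=(\Delta\lambda_7+2\Lambda)\,{\bf J}^{(7)}_{-2}\cdot\boldsymbol\phi
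+2\Lambda\,{\bf J}^{(8)}_{-2}\cdot\boldsymbol\phi .
\ee
The level 2 spin sector consists of the three Majorana fermions
$\boldsymbol\phi$, and its only singlet of dimension 5/2 is
$\partial(\phi^x\phi^y\phi^z)$. So the last term is a total derivative,
while the first is not. Hence $\Delta\lambda_7+2\Lambda=0$. With
$b=1+1/\Delta$, Eq.~(\ref{amp}) now gives
\be
(\lambda_7,\lambda_8,\lambda_q)
=\frac{(6/\Delta,\;-b,\;-T_2)}{12\sqrt{\pi T_2}}.\label{lam}
\ee
The signs follow by continuity. Neither $\lambda_8$ nor $\lambda_q$
vanishes anywhere in the phase, and both are negative in the two-channel
Anderson model\cite{jba}, which is the limit $\Delta\to\infty$ at fixed
$T_2$.

To second order in $\cO$, the susceptibility to the splitting $2h$ is
$2\Lambda^2\ln(1/T)$, and the specific heat coefficient is
$\pi^2\|\cO\|^2\ln(1/T)$\cite{al}. The Wilson ratio of the two
logarithms is thus
\be
R=\frac83\frac{\Lambda^2}{\|\cO\|^2}
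=\frac{8/3}{(1+1/\Delta)^2+6/\Delta^2+T_2^2}.\label{wilson}
\ee
Unequal channels and mixed valence are each known to make $R$
non-universal\cite{aj,fgn,jba}. Equation (\ref{wilson}) gives its value
when both are present.

We can now calculate the thermopower. We adopt the dilute limit formulas
of Refs.~\cite{kc,kclong}: $S=-I_1/eTI_0$ with $e>0$, where
$I_n=\int d\omega(-\partial f/\partial\omega)\,\omega^n\bar\tau(\omega)$
and the bar denotes an average over directions. The scattering rate is
$1/\tau\propto\Theta_7(\hat k)r_7+\Theta_8(\hat k)r_8$. Here
$r_i=1-{\rm Re}\,\cS_i(\omega,T)$, and $\cS_i$ is the elastic amplitude
of the original $\Gamma_i$ electrons. For $j=5/2$ waves the angular
factors $\Theta_i\ge0$ have a constant sum, and their averages are in
the ratio 1:2. Near a fixed point,
\be
\frac{\delta\bar\tau}{\bar\tau}=-\sum_i\Omega_i\frac{\delta r_i}{r_i},
\qquad \Omega_i\propto r_i\,\overline{\Theta_i\tau^2}>0,\qquad
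\Omega_7+\Omega_8=1 .
\ee

The charges displaced in the two waves, relative to the particle-hole
symmetric exchange limit, are $-n_0$ and $n_2$. The Friedel sum
rule\cite{jba} then gives, at $\omega=T=0$,
\be
\cS_7=s_7\,e^{-i\pi n_0},\qquad \cS_8=s_8\,e^{i\pi n_2/2}.
\ee
The exchange limit values are $(s_7,s_8)=(-1,1)$ for $M=1$, $(1,0)$ for
$M=2$, and $s_7=s_8=\cos(2\pi/5)/\cos(\pi/5)$ for $M=3$\cite{al}.

For $M=2,3$ the first correction is the Affleck-Ludwig
function\cite{al}. With $\alpha=2/(M+2)$, and with their hypergeometric
function written as a Legendre function, it is
\be
\delta\cS_i=a_i(\pi T)^\alpha\;{\rm f.p.}\!\int_0^\infty dx\,
e^{ix\omega/\pi T}\,\frac{P_\alpha(\coth x)}{\sinh x},
\ee
where f.p.\ denotes the finite part. The thermal averages of
$e^{ix\omega/\pi T}$ and $(\omega/T)e^{ix\omega/\pi T}$ are
$Q_0(\coth x)/\sinh x$ and $i\pi Q_1(\coth x)/\sinh x$, with $Q_l$ the
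Legendre functions of the second kind. The standard integral
$\int_1^\infty P_\alpha Q_l=1/[(l-\alpha)(l+\alpha+1)]$, continued to
$l=0$ for the finite part, gives
\be
\frac{\delta\rho}{\rho}=\frac{(\pi T)^\alpha}{\alpha(1+\alpha)}
\sum_i\frac{\Omega_i}{r_i}{\rm Re}\,a_i,\qquad
eS=\frac{\pi(\pi T)^\alpha}{(1-\alpha)(2+\alpha)}
\sum_i\frac{\Omega_i}{r_i}{\rm Im}\,a_i,\label{mom}
\ee
where $\rho$ is the resistivity. The same rational coefficients were
identified, and checked numerically, by Karki and Kiselev\cite{kk}. We
consider the three phases in turn; Table 1 collects the results.

{\it (1) One channel.}
To first order in $\omega$ we have $\cS_i=e^{2i\delta_i(\omega)}$, so
\be
eS=\frac{2\pi^2T}{3}\sum_i\Omega_i\,\delta_i'\cot\delta_i,\qquad
\delta_7=\frac\pi2(1-n_0),\qquad\delta_8=\frac\pi4n_2 .
\ee
Both phase shifts lie strictly between 0 and $\pi/2$. Causality and
unitarity make $\cS_i$ analytic in the upper half plane, with
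$|\cS_i|\le1$. It is not constant, and its modulus reaches 1 at
$\omega=0$. Since $|\cS_i(i\omega)|\simeq1-2\delta_i'\omega$ for small
$\omega>0$, Hopf's boundary lemma gives $\delta_i'>0$. Hence $S>0$ in
the whole phase.

{\it (2) Three channels.}
The $SU(3)$ symmetry relates $\Gamma_7$ electrons to $\Gamma_8$ holes.
Thus $r_7=r_8$, $\Omega_8=2\Omega_7=2/3$, and
$a_8=a_7^*=a\,e^{i\pi n_0}$ with $a$ real. Equation (\ref{mom}) gives
\be
eS=-\frac{7\pi}{54}\tan(\pi n_0)\left[1-\frac{\rho(T)}{\rho(0)}\right]
\propto T^{2/5}.\label{s3}
\ee
There is a single leading irrelevant coupling, proportional to $a$. It
also generates the $|h|^{5/3}$ term in $E_0$, so it cannot vanish at any
$\epsilon_1$. It therefore keeps its weak coupling sign, for which
$\rho$ falls as $T$ rises\cite{al,kclong}. Since $0<n_0<1/3$, we have
$S<0$ along the whole line. The $\Gamma_7$ wave cancels exactly half of
the $\Gamma_8$ contribution, in keeping with the small magnitude found
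in the NCA.

{\it (3) Two channels.}
The $\lambda_7$ term does not contribute at first order, because
$\langle{\bf J}^{(7)}\rangle=\langle\boldsymbol\phi\rangle=0$. Thus
$a_7=0$, while $a_8=3(\lambda_8-i\lambda_q)e^{i\pi n_2/2}$ is the
particle-hole conjugate of the amplitude in Ref.~\cite{jba}. Inserting
Eq.~(\ref{lam}) and $r_8=1$, we find
\be
eS=-\frac{\pi\Omega_8}{5}\sqrt{\frac{T}{T_2}}
\left[\Big(1+\frac1\Delta\Big)\sin\frac{\pi n_2}{2}
-T_2\cos\frac{\pi n_2}{2}\right].\label{s2}
\ee
Together with Eq.~(\ref{occ}), this has no adjustable parameter. It is
negative precisely when $\tan(\pi n_2/2)>t$, where $t=T_2/b$.

This condition holds whenever $n_2<1/2$. To prove it, put
$\zeta=y-\Delta$ and $\tilde\zeta=\zeta+\zeta/(\zeta+\Delta)$. Equations
(\ref{ce}) and (\ref{occ}) read
\be
\zeta^2e^\zeta(1+\zeta/\Delta)=\frac{\Phi}{T_2^2},\qquad
n_2=\int_0^\pi\frac{d\theta}{\pi}\frac{2}{2+\tilde\zeta}.
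\ee
We have $\tilde\zeta\le b\zeta$ and
$e^{\zeta/(\zeta+\Delta)}\le1+\zeta/\Delta$, so
$\tilde\zeta^2e^{\tilde\zeta}\le\Phi/t^2$. Equality here would give the
model with $N=F=2$ and $\xi=2\ln t$. Therefore $n_2\ge\nu_2(2\ln t)$.
By Eq.~(\ref{nu}), $\nu_2$ is the convolution of a Lorentzian with
$G(\xi)=(2/\pi)\arctan e^{\xi/2}$. It is increasing and
$\nu_2(0)=1/2$, so $n_2<1/2$ forces $\xi<0$. The derivative $G'$ is even
and decreases with $|\xi|$. For $\xi<0$ and $u\ne0$ this implies
$G(\xi+u)+G(\xi-u)>2G(\xi)$. Averaging over the Lorentzian gives
$n_2\ge\nu_2(\xi)>G(\xi)=(2/\pi)\arctan t$, as required.

Some restriction on $n_2$ is necessary. Let $\epsilon_1\to\infty$ at
fixed $\Delta$, so that $T_2\to\infty$. Since
$\ln\Phi\simeq2\pi/(\pi-\theta)$ near $\theta=\pi$, we have $\zeta>1$ on
an interval of width of order $1/\ln T_2$. Hence $1-n_2$ is at least of
that order, and $\tan(\pi n_2/2)=O(\ln T_2)\ll t$. So for every $\Delta$
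the thermopower turns positive within the $M=2$ phase, with no change of
phase. The reversal occurs where the bracket in Eq.~(\ref{s2}) vanishes.

These results have definite limits. The transport laws are the leading
terms as $T\to0$, and do not describe sign changes at higher
temperature. We have not solved the mixed valent model with
$V_{01}\ne V_{12}$, or included further $f^2$ multiplets. In the
exchange limit, however, unequal widths enter only through the
dimensionless $\Gamma_7$ and $\Gamma_8$ exchange couplings $g_1$ and
$g_2$. Our family covers these, with $\Delta=2(1/g_1-1/g_2)$ to leading
order.

For La$_{1-x}$Ce$_x$Cu$_{2.2}$Si$_2$ there are two consequences. First,
a nearly trivalent ion has $n_2<1/2$, so within this model the
thermopower test of Kim and Cox is valid in both directions. The
positive sign reported for dilute Ce in LaCu$_2$Si$_2$\cite{cz} would
exclude $M=2$ if it persists as $T\to0$. Second, $R=8/3$ is an upper
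bound in the $M=2$ phase, approached only for large $\Delta$ and small
$T_2$. The first parameter set of Ref.~\cite{kc} has
$\Delta=\pi|\epsilon_2|/\Gamma=\pi/2$, for which the wide band formula
(\ref{wilson}) gives $R\approx0.52$. The value $R=2.7(1)$ extracted from
experiment\cite{kc,andraka} requires $\Delta$ of about 80 or more. A
two-channel reading of the data in this model thus needs a very weak
$\Gamma_7$ coupling, a much stronger demand than $g_1<g_2$.

In summary, the ground state energy of a multichannel Anderson impurity
with arbitrary level splittings is the single integral (\ref{main}). For
Ce it places the three-channel fixed point exactly at $n_2=2n_0$. It
leads to the closed forms (\ref{wilson}) and (\ref{s2}) for the
two-channel phase. The sign of the low temperature thermopower separates
the Fermi liquid from the overscreened phases whenever $n_2<1/2$.

\begin{table}[h]
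\begin{tabular}{|c||c|c|c|c|c|}\hline
$M$ & Level & Weights & $\delta E_0(h)$ & $|S(T)|$ & Sign of $S$\\
\hline\hline
1 & $\epsilon_2>0$ & $n_2<2n_0$ & $h^2$ & $T$ & positive\\
3 & $\epsilon_2=0$ & $n_2=2n_0$ & $|h|^{5/3}$ & $T^{2/5}$ & negative\\
2 & $\epsilon_2<0$ & $n_2>2n_0$ & $h^2\ln|h|$ & $T^{1/2}$ &
negative if $n_2<1/2$\\ \hline
\end{tabular}
\caption{The three phases of the Ce model for equal hybridization
widths, valid for every $\epsilon_1$. For $M=2$ and $n_2\ge1/2$ the sign
of the thermopower is given by Eq.~(\ref{s2}).}
\end{table}

\end{document}
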